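# Banach spaces which are locally isometric to subspaces of $L_p$ and do not embed isomorphically in $L_p$

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $k$ and every $0<p<\infty$, $p\ne2$, we construct a Banach space which is not isomorphic to a subspace of $L_p$, although each of its $k$-dimensional subspaces is isometric to a subspace of $L_p$. For $p<2$ the space does not even embed in $L_0$. For $1\le p<2$, the largest distortion among $n$-dimensional spaces of this kind lies between two positive powers of $n/k$. In particular, a convex body may be arbitrarily far from all zonoids when its projections of any prescribed dimension $k=o(n)$ are zonoids, and this is impossible when $k$ is proportional to $n$.

## 1. Introduction

By the theorem of Jordan and von Neumann [7], a Banach space is a Hilbert space as soon as its two-dimensional subspaces are. One would like to know what remains of this when $L_2$ is replaced by $L_p$. We say that a real Banach space is *$k$-locally $L_p$* if each of its subspaces of dimension at most $k$ is isometric to a subspace of $L_p$. Is there a $k$ for which every separable $k$-locally $L_p$ space embeds in $L_p$?

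The isometric version of the question was settled in the 1980s. Weil [20] found convex bodies which are not zonoids although all their hyperplane projections are. Neyman [14] proved that, for $p\neq 2$, no finite list of norm inequalities characterizes the spaces isometric to subspaces of $L_p$. Similar results for intersection bodies are in [21]. Such examples do not decide the isomorphic question, since a space with a hyperplane isometric to a subspace of $L_p$ embeds in $L_p$ with bounded distortion. The same distinction appears in Koldobsky's paper [10] on Kwapień's problem, which was our starting point. There, small perturbations of the Euclidean norm separate $L_{1/2}$ from $L_1$ isometrically.

For finite metric spaces, the passage from local to global embeddings was studied in [2] and [4]. The hypothesis in those papers concerns subsets of $k$ points. Ours concerns entire subspaces and is very restrictive. For instance, every $3$-locally $L_1$ space has cotype 2 (Lemma 4).

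We prove that the isomorphic question has a negative answer for every $p\neq2$. Thus no family of norm inequalities which are valid in $L_p$ and involve a bounded number of vectors can force even an isomorphic embedding in $L_p$.

We also find how large $k$ must be for the answer to become positive when $1\le p<2$. Let $d_q(X)$ be the infimum of $\|T\|\,\|T^{-1}\|$ over linear embeddings $T$ of $X$ in $L_q$. Let $D_p(n,k)$ be the supremum of $d_p(X)$ over $n$-dimensional $k$-locally $L_p$ spaces. Theorems 1 and 3 give, for $1\le p<2$ and $3\le k\le n$,

$$c_p\Big(\frac{n/k}{\log^3(en/k)}\Big)^{\frac{2-p}{8-2p}}\ \le\ D_p(n,k)\ \le\ C_p\sqrt{n/k}. \tag{1}$$

We do not determine the exact exponent. For $p=1$ it lies between $1/6$ and $1/2$. For $p>2$ and fixed $k$, Theorem 2 gives a lower bound which is a power of $n$.

The results can be restated in two ways. The space $X$ is $k$-locally $L_1$ exactly when the $k$-dimensional projections of its dual ball are zonoids, and $d_1(X)$ is the Banach–Mazur distance from that ball to the class of zonoids. Also, by [3], for $p<2$ we obtain a norm such that $\exp(-\|x\|^p)$ is positive definite on every $k$-dimensional subspace, while no equivalent norm makes this function positive definite on the whole space.

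Below, $|x|$ and $(x,\xi)$ are the Euclidean norm and scalar product. The letters $C,c$ denote positive constants which may change from line to line. They depend only on their subscripts unless we say otherwise.

## 2. The scheme of the construction

If $A$ is a random non-negative quadratic form and $p\ge1$, then $(\mathbb E A(x)^{p/2})^{1/p}$ is an $L_p$-seminorm. We use *indefinite* forms instead. A random form can have negative directions with high probability and still be non-negative, with overwhelming probability, on any $k$-dimensional subspace chosen in advance. On such a subspace the average is then an $L_p$-seminorm up to an exponentially small error.

After a suitable smoothing, this error is absorbed by adding the Euclidean norm, whose representing density is strictly positive. This use of the Euclidean norm is due to Schneider [18] and Koldobsky [9], [10]. Here the Euclidean term is only a small correction, so the resulting norm can be far from Euclidean.

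Write $A_+(x)=\max(A(x),0)$.

**Proposition 1.** *There is an absolute constant $C_0$ with the following property. Let $1\le p<2$, $2\le k\le n$, $L\ge2$ and $m\ge C_0k\log L$. Let $A$ be a random quadratic form on $\mathbb R^n$, taking finitely many values, such that*

$$|A(x)|\le L|x|^2,\qquad \mathbb E e^{-A(x)}\le \exp\big(-|x|^2+|x|^4/m\big),\qquad x\in\mathbb R^n. \tag{2}$$

*Then there is a $k$-locally $L_p$ norm on $\mathbb R^n$ satisfying*

$$c_p\,\mathbb EA_+(x)^{p/2}\le \|x\|^p\le C_p\big(|x|^p+\mathbb EA_+(x)^{p/2}\big). \tag{3}$$

*Proof.* **The exceptional event.** For a unit vector $x$, apply (2) to $\sqrt{m/4}\,x$. Markov's inequality gives $\mathbb P(A(x)\le1/2)\le e^{-m/16}$.

Let $E$ be a $k$-dimensional subspace, and let $B=B_E$ be the event that $A$ takes a negative value on $E$. The form $A$ is $2L$-Lipschitz on the unit sphere, and the sphere of $E$ has a $1/(4L)$-net with at most $(9L)^k$ points. Hence

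$$\mathbb P(B)\le(9L)^ke^{-m/16}. \tag{4}$$

**A smoothing function.** On $\mathbb R^k$ put $h(u)=e^{-|u|^4/k}$ and $g=h*h/\int h^2$. The function $g$ is radial and positive definite, and $0<g\le g(0)=1$. Let $U$ be a random vector with density proportional to $h^2$. Expanding $|u+x/2|^4+|u-x/2|^4$, we get

$$g(x)=e^{-|x|^4/(8k)}\,\mathbb E e^{-q_U(x)},\qquad q_U(x)=\frac{|U|^2|x|^2+2(U,x)^2}{k}. \tag{5}$$

Since $\int e^{-a|u|^4}du$ is proportional to $a^{-k/4}$, we have $\mathbb E|U|^4=k^2/8$ and $\mathbb Ee^{|U|^4/k}=2^{k/4}$. The first equality and (5) give

$$1-g(x)\le\min(1,2|x|^2). \tag{6}$$

Formula (5) extends $g$ to an entire function. If $z=x+iy$ and $|y|^2\le k$, then

$$\operatorname{Re}\Big(\sum z_j^2\Big)^2\ge|x|^4-6|x|^2|y|^2\ge \frac{|x|^4}{2}-18k^2,$$

$$-\operatorname{Re}q_U(z)\le q_U(y)\le3|U|^2\le \frac{|U|^4}{k}+\frac{9k}4 .$$

Therefore

$$|g(x+iy)|\le C^ke^{-|x|^4/(16k)},\qquad |y|^2\le k. \tag{7}$$

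We also write $g$ for the radial function on $\mathbb R^n$ with the same profile. Its restriction to every $k$-dimensional subspace has the properties above.

**The norm.** Put $\Phi(x)=g(x)\mathbb Ee^{-A(x)}$, $a_p=\int_0^\infty(1-\cos t)t^{-1-p}dt$, and

$$\mathcal N(x)=|x|^p+\frac1{a_p}\int_0^\infty\big(1-\Phi(tx)\big)\frac{dt}{t^{1+p}},\qquad x\in\mathbb R^n.$$

The integral converges because $\Phi$ is bounded and $1-\Phi(tx)=O(t^2)$.

Fix a $k$-dimensional subspace $E$. On $E$ write $\Phi=\Phi_0+\Phi_1$, where

$$\Phi_0=g\,\mathbb E(e^{-A}1_{B^c}),\qquad \Phi_1=g\,\mathbb E(e^{-A}1_B).$$

By (7), these are even Schwartz functions, so $\Phi_j(x)=\int_E\cos(x,\xi)\rho_j(\xi)d\xi$ with real Schwartz functions $\rho_j$. Outside $B$, both $g$ and $e^{-A}$ are positive definite on $E$. Thus $\rho_0\ge0$.

To estimate $\rho_1$, let $r=\sqrt{k/L}$ and take $y\in E$ with $|y|\le r$. Then $|e^{-A(x+iy)}|\le e^{k-A(x)}$. The Cauchy–Schwarz inequality and (2) give

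$$\mathbb E(e^{-A(x)}1_B)\le\mathbb P(B)^{1/2}e^{2|x|^4/m}.$$

We may assume $m\ge64k$, so (7) yields

$$|\Phi_1(x+iy)|\le C^k\,\mathbb P(B)^{1/2}e^{-|x|^4/(32k)}\le C^ke^{8k}\,\mathbb P(B)^{1/2}e^{-|x|^2}.$$

Shifting the contour in the Fourier inversion formula by $ir\xi/|\xi|$, we obtain

$$|\rho_1(\xi)|\le C^k\,\mathbb P(B)^{1/2}e^{-r|\xi|}. \tag{8}$$

Choose $\kappa$ so that $\rho(\xi)=\kappa^{-1}e^{-r|\xi|}$ satisfies $\int_E|(x,\xi)|^p\rho(\xi)d\xi=|x|^p$ on $E$. Since $|S^{k-1}|\le(C/\sqrt k)^k$,

$$\kappa\le r^{-k-p}\,\Gamma(k+p)\,|S^{k-1}|\le(CL)^k.$$

If $C_0$ is large enough, (4) and (8) now give $|\rho_1|\le\rho/2$ and $\mathbb P(B)\le1/L$. By Fubini's theorem,

$$\mathcal N(x)=\int_E|(x,\xi)|^p(\rho+\rho_0+\rho_1)(\xi)\,d\xi,\qquad x\in E, \tag{9}$$

and the density here is at least $\rho/2+\rho_0>0$. So $\|x\|=\mathcal N(x)^{1/p}$ is, on every $k$-dimensional subspace, the norm of a subspace of $L_p$. Since $k\ge2$, it is a norm on $\mathbb R^n$.

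**The estimates.** We have $1-\Phi\le(1-g)+\mathbb E(1-e^{-A_+})$. Together with (6), this proves the upper bound in (3).

For the lower bound choose $E$ containing $x$. Since $g\le1$,

$$\Phi_0(0)-\Phi_0(tx)\ge\mathbb E\big((1-e^{-t^2A(x)})1_{B^c}\big).$$

Hence (9) gives $\|x\|^p\ge |x|^p/2+c_p\mathbb E(A_+(x)^{p/2}1_{B^c})$. Finally, $\mathbb E(A_+(x)^{p/2}1_B)\le L\,\mathbb P(B)|x|^p\le|x|^p$. ∎

Our forms will be built from two bases in random position.

**Lemma 1.** *There are two orthonormal bases $v_1,\dots,v_n$ and $v_{n+1},\dots,v_{2n}$ of $\mathbb R^n$ such that, for every $x$ and every set $S$ of $j\ge1$ indices,*

$$\sum_{i=1}^{2n}|(v_i,x)|\ge c\sqrt n\,|x|, \tag{10}$$

$$\sum_{i\in S}(v_i,x)^2\le\Big(1+C\sqrt{\frac jn\log\frac{2en}j}\,\Big)|x|^2. \tag{11}$$

*Proof.* Take the standard basis and its image under a Haar distributed orthogonal matrix $O$. Inequality (10) holds with probability at least $3/4$. This is Kashin's theorem [8], in the form given by Szarek's volumetric proof [19].

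The Gram matrix of $(v_i)_{i\in S}$ has norm $1+\|M\|$, where $M$ is a submatrix of $O$ with $j$ rows and columns in total. Using $1/4$-nets, $\|M\|$ is at most twice the maximum of $|(Oa,b)|$ over at most $9^j$ fixed pairs of unit vectors. For each pair, $\mathbb P(|(Oa,b)|>t)\le2e^{-nt^2/2}$. There are at most $(2en/j)^j$ sets $S$ of size $j$. Taking $nt^2=Cj\log(2en/j)$ with $C$ large and summing over $j$, we see that (11) fails with probability at most $1/4$. ∎

## 3. Examples

Let $s\ge1$, and let $\delta_1,\dots,\delta_{2n}$ be independent variables equal to $1$ with probability $1/s$ and to $0$ otherwise. Put

$$Q(x)=s\sum_{i=1}^{2n}\delta_i(v_i,x)^2.$$

Each basis contributes $|x|^2$ to the mean of $Q(x)$, and a vector cannot be concentrated in both bases. For this reason we can subtract almost all of $|x|^2$ from $Q$.

**Lemma 2.** *If $0<\varepsilon\le1/4$ and $\ell=\log(1/\varepsilon)$, then*

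$$\mathbb Ee^{-Q(x)}\le\exp\big(-(1-2\varepsilon)|x|^2+C\ell^2s|x|^4/n\big).$$

*Proof.* Fix a unit vector $x$ and put $a_i=(v_i,x)^2$, so that $\sum a_i=2$. Considering separately the cases $|S|/n\le c\varepsilon^4$ and $|S|/n>c\varepsilon^4$, we deduce from (11) that

$$\sum_{i\in S}a_i\le1+\varepsilon+C\sqrt{\ell|S|/n}.$$

For $t>0$ take $S=\{i:a_i>t\}$. Then

$$\sum_i\min(a_i,t)\ge1-\varepsilon-C\sqrt{\ell|S|/n}+t|S|\ge1-\varepsilon-\frac{C\ell}{tn}.$$

Since $1-e^{-u}=\int_0^\infty\min(u,r)e^{-r}dr$, it follows that, for $M>0$,

$$\sum_i(1-e^{-Ma_i})\ge M\int_\varepsilon^\infty\Big(1-\varepsilon-\frac{C\ell M}{rn}\Big)e^{-r}dr\ge M\Big(1-2\varepsilon-\frac{C\ell^2M}n\Big).$$

Use this with $M=\lambda s$ in

$$\mathbb Ee^{-Q(\sqrt\lambda\,x)}=\prod_i\Big(1-\frac{1-e^{-\lambda sa_i}}s\Big)\le\exp\Big(-\frac1s\sum_i(1-e^{-\lambda sa_i})\Big).\qquad ∎$$

**Theorem 1.** *Let $1\le p<2$, $2\le k\le n$ and $\gamma=\frac{2-p}{8-2p}$. There is an $n$-dimensional $k$-locally $L_p$ space $X$ such that, for every $0<q<\infty$,*

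$$d_q(X)\ge c_{p,q}\Big(\frac{n/k}{\log^3(en/k)}\Big)^\gamma.$$

*Proof.* Let $D=b_p\big((n/k)/\log^3(en/k)\big)^\gamma$, where $0<b_p\le1$ is a small constant. If $D<2$, the Euclidean space will do. Otherwise put

$$\varepsilon=D^{-2},\qquad s=D^{2p/(2-p)},\qquad A(x)=\frac{Q(x)-(1-3\varepsilon)|x|^2}{\varepsilon}.$$

Lemma 2, applied to $x/\sqrt\varepsilon$, shows that (2) holds with

$$L=\frac{2s}\varepsilon,\qquad m=\frac{\varepsilon^2n}{C\ell^2s}=\frac{n}{4CD^{1/\gamma}\log^2D}.$$

We have $\log L\le C_p\log D\le C_p\log(en/k)$. Thus, for small $b_p$, both $m\ge C_0k\log L$ and $s\le n/48$. Let $X$ be the space given by Proposition 1.

We first show that the vectors $v_i$ have bounded norms. Write $A(v_i)=s\delta_i/\varepsilon+W$. The variable $W$ involves only the basis not containing $v_i$. It is independent of $\delta_i$, and $\mathbb EW=3$. By (2),

$$(1-1/s)\,\mathbb Ee^{-W}\le\mathbb Ee^{-A(v_i)}\le1.$$

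Since $s\ge4$, the negative part of $W$ has mean at most $2$, so $\mathbb EW_+\le5$. Consequently

$$\mathbb EA_+(v_i)^{p/2}\le s^{p/2-1}\varepsilon^{-p/2}+5^{p/2}\le6,$$

and (3) gives

$$\|v_i\|\le C_p,\qquad i=1,\dots,2n. \tag{12}$$

Next let $\theta=n^{-1/2}\sum_{i\le n}\pm v_i$, with independent random signs. For fixed $\theta$, the variable $Q(\theta)$ has mean $2$ and variance at most $s\sum_i(v_i,\theta)^4$. The average of this bound over the signs is at most $6s/n\le1/8$. By Chebyshev's inequality, with joint probability at least $1/2$ we have $Q(\theta)\ge3/2$, and hence $A(\theta)\ge D^2/2$. So (3) gives $\mathbb E\|\theta\|^p\ge c_pD^p$. By Kahane's inequality [11, Theorem 4.7],

$$\mathbb E\|\theta\|^q\ge c_{p,q}D^q. \tag{13}$$

The quadratic mean of the $2n$ numbers $|(v_i,\xi)|$ is $|\xi|/\sqrt n$. By (10) their arithmetic mean is of the same order. Khinchine's and Hölder's inequalities therefore give, for every $\xi\in\mathbb R^n$,

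$$\mathbb E|(\theta,\xi)|^q\le C_q\Big(\frac{|\xi|}{\sqrt n}\Big)^q\le\frac{C_q'}{2n}\sum_{i=1}^{2n}|(v_i,\xi)|^q.$$

Every linear map $T:X\to L_q$ has the form $Tx(\omega)=(x,\xi(\omega))$. Integrating in $\omega$, we get $\mathbb E\|T\theta\|^q\le C'_q\max_i\|Tv_i\|^q$. Comparison with (12) and (13) proves the theorem. ∎

**Remark.** The same lower bound holds for embeddings in any Banach lattice $Y$ of finite cotype, with a constant depending on $Y$. Indeed, the Maurey–Khinchine inequality [13, Theorem 1.d.6] and (10), applied in the lattice functional calculus, give

$$\mathbb E\|T\theta\|\le C_Y\Big\|\Big(\frac1n\sum_{i\le n}|Tv_i|^2\Big)^{1/2}\Big\|\le\frac{C'_Y}{2n}\sum_{i\le2n}\|Tv_i\|.$$

For $p>2$ we make a few prescribed vectors long, rather than short. We start from a random subspace of $L_p$ and subtract nearly all of its expectation. The argument also covers the even integers.

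**Theorem 2.** *Let $p>2$ and $k\ge2$. For all sufficiently large $n$ there is an $n$-dimensional $k$-locally $L_p$ space $X$ with*

$$d_p(X)\ge c_{p,k}\,n^{\frac14-\frac1{2p}}(\log n)^{-\frac1{2p}}.$$

*Proof.* In this proof constants may depend on $p$ and $k$. Let $N=\lceil n^{p/2}\rceil$ and $\tau=K\sqrt{n\log n/N}$, where $K$ is a large constant. Note that $\tau\to0$. Let $w,w_1,\dots,w_N$ be independent standard Gaussian vectors in $\mathbb R^n$, and let $\zeta$ be a standard Gaussian variable. Put

$$f(w,x)=\mathbb E_\zeta\big|(w,x)+\zeta|x|\big|^p,\qquad \mathcal N(x)=\frac1N\sum_{i=1}^Nf(w_i,x)-(1-\tau)\,\mathbb E_wf(w,x).$$

For $z\in\mathbb R^k$ define

$$\beta(z)=(2\pi)^{-k/2}\int_0^\infty r^{p+k-1}e^{-|re_1-z|^2/2}dr.$$

Then $\beta>0$ and $\beta(z)+|\nabla\beta(z)|\le C(1+|z|)^{p+k}$. Let $\bar\beta$ be the mean of $\beta$ with respect to the standard Gaussian measure.

Let $E$ be a $k$-dimensional subspace, $P_E$ the orthogonal projection onto $E$, and $G$ a standard Gaussian vector in $E$. For a unit vector $u\in E$, let $V_u$ be an $n\times k$ matrix whose columns form an orthonormal basis of $E$ beginning with $u$. In polar coordinates,

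$$f(w,x)=\mathbb E_G|(P_Ew+G,x)|^p=\int_{S^{n-1}\cap E}|(x,u)|^p\beta(V_u^Tw)\,du,\qquad x\in E. \tag{14}$$

We claim that, with probability tending to $1$, we have $\sqrt n/2\le|w_i|\le2\sqrt n$ for all $i$, and

$$\frac1N\sum_{i\ne j}\beta(V^Tw_i)\ge(1-\tau)\bar\beta \tag{15}$$

for every $j$ and every $n\times k$ matrix $V$ with orthonormal columns.

The first assertion is Gaussian concentration. For the second, fix $V$ and $j$. Since $e^{-t}\le1-t+t^2/2$ for $t\ge0$, we have $\mathbb Ee^{-\lambda\beta(V^Tw)}\le e^{-\lambda\bar\beta+C\lambda^2}$ for $\lambda>0$. By Markov's inequality, (15) with $\tau/2$ in place of $\tau$ fails with probability at most $e^{-c\tau^2N}$.

The matrices $V$ have an $n^{-2(p+k)}$-net of cardinality at most $e^{Cn\log n}$, so a union bound over the net and over $j$ applies when $K$ is large. If all $|w_i|\le2\sqrt n$, the left side of (15) is $Cn^{(p+k+1)/2}$-Lipschitz in $V$. Passing from the net to all $V$ then costs $o(\tau)$. This proves the claim.

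We need two more properties of the $w_i$. By Chevet's inequality [11, Theorem 3.20], the expected norm of the Gaussian matrix with rows $w_i$, acting from $\ell_2^n$ to $\ell_p^N$, is at most $\sqrt n+CN^{1/p}$. So, with probability at least $3/4$,

$$\frac1N\sum_i|(w_i,\xi)|^p\le C|\xi|^p\le Cn^{p/2}\int_{S^{n-1}}|(\theta,\xi)|^pd\sigma(\theta)\quad\text{for all }\xi, \tag{16}$$

where $\sigma$ is the uniform probability measure. Also, the variables $\int f(w_i,\theta)d\sigma(\theta)$ are independent and have bounded second moments. By Chebyshev's inequality, with probability tending to $1$,

$$\int_{S^{n-1}}\mathcal N(\theta)\,d\sigma(\theta)\le C\tau. \tag{17}$$

Fix vectors $w_i$ with all these properties. By (14) and (15), on each $E$ the function $\mathcal N$ is represented by a density which is at least $\beta(V_u^Tw_j)/N>0$, for every $j$. Hence $\|x\|=\mathcal N(x)^{1/p}$ is a $k$-locally $L_p$ norm, and

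$$\|w_j\|^p\ge f(w_j,w_j)/N\ge|w_j|^{2p}/N\ge cn^{p/2}.$$

Integrating (16) along an embedding in $L_p$ and using (17), we get $d_p(X)^p\ge c/\tau$. ∎

**Corollary.** *For every $k\geq 2$ and every $0<p<\infty$, $p\ne2$, there is a separable $k$-locally $L_p$ Banach space which is not isomorphic to a subspace of $L_p$. If $p<2$, the space can be chosen so that it does not embed isomorphically in $L_0$ or in any Banach lattice of finite cotype, and does not embed uniformly or coarsely in a Hilbert space.*

*Proof.* For $p\ge1$, take the $\ell_p$-sum of the spaces from Theorem 1 or Theorem 2, with $n\to\infty$. A $k$-dimensional subspace of the sum lies in the $\ell_p$-sum of its coordinate projections, so it is isometric to a subspace of $L_p$. For $p<1$ use the space constructed for $p=1$, since $L_1$ embeds isometrically in $L_p$.

The theorems and the remark exclude embeddings in $L_p$ and in lattices of finite cotype. By Nikishin's theorem [15], a Banach subspace of $L_0$ embeds in $L_{1/2}$, which Theorem 1 excludes. Finally, a separable Banach space which embeds uniformly or coarsely in a Hilbert space embeds linearly in $L_0$, by [1] and [16]. ∎

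## 4. An estimate from above

Throughout this section $1\le p<2$. Call an even measure $\nu$ on the dual of a finite-dimensional space $F$ *representing* if $\|x\|^p=\int|\xi(x)|^pd\nu(\xi)$ for all $x\in F$.

Since $p$ is not an even integer, a representing measure carried by the unit sphere is unique [14]. By radial projection, all representing measures give the same integral to any even Borel function which is positively homogeneous of degree $p$ and bounded on the sphere. This allows us to condition on a subspace, much as one conditions on a few variables in the lift-and-project hierarchies of optimization.

**Lemma 3.** *Let $X$ be $k$-locally $L_p$, and let $E\subset X$ have dimension at most $k-2$. There is a linear contraction from $X$ to an $L_p$-space which is isometric on $E$.*

*Proof.* We may assume $E\ne\{0\}$. Let $\mu$ be the representing measure on the unit sphere of $E^*$. For $F\supset E$ with $\dim F\le k$, choose a representing measure $\nu_F$. After rescaling the functionals, we may assume that $\|\xi|_E\|\in\{0,1\}$ almost everywhere.

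By uniqueness, the map $\xi\mapsto\xi|_E$ takes the part of $\nu_F$ where $\|\xi|_E\|=1$ to $\mu$. On this part, let $T_Fx\in L_p(\mu)$ be the conditional expectation of $\xi(x)$ given $\xi|_E$. Then $T_F$ is a linear contraction on $F$, it is isometric on $E$, and its values are odd functions.

Let $u$ be a bounded odd Borel function on the sphere of $E^*$. Extend it to be positively homogeneous of degree $p-1$, with $u(0)=0$. Then

$$\int u\,T_Fx\,d\mu=\int\xi(x)\,u(\xi|_E)\,d\nu_F(\xi).$$

The last integrand is even, is homogeneous of degree $p$, and depends only on the restriction of $\xi$ to $E+\mathbb Rx$. By uniqueness for that subspace, the integral does not depend on $F$. So $Tx=T_Fx$ is well defined on $X$. It is linear because any two vectors lie in a common $F$. ∎

The next argument is a real form of the complex uniform convexity of $L_1$; compare [6].

**Lemma 4.** *If $X$ is $3$-locally $L_1$, then for all $x_1,\dots,x_N\in X$,*

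$$\mathbb E\Big\|\sum\pm x_i\Big\|\ge\frac4{\pi^2}\Big(\sum\|x_i\|^2\Big)^{1/2}.$$

*Proof.* Let $t,t',t_1,t_2,\dots$ be independent and uniform on $[0,2\pi]$. For real $a,b,d$ put $r=\sqrt{a^2+b^2}$. Rotation invariance and Minkowski's inequality give

$$\mathbb E|a\cos t+b\sin t+d\cos t'|=\frac2\pi\mathbb E|r+de^{it}|\ge\frac2\pi\sqrt{r^2+(2d/\pi)^2}.$$

Here $2r/\pi=\mathbb E|a\cos t+b\sin t|$. Integrating and using Minkowski's inequality again, we obtain

$$\mathbb E\|u\cos t+w\sin t+x\cos t'\|\ge\Big(\big(\mathbb E\|u\cos t+w\sin t\|\big)^2+\frac{16}{\pi^4}\|x\|^2\Big)^{1/2}$$

for any three vectors of $L_1$, and hence of $X$.

Take $u=\sum_{i<j}x_i\cos t_i$, $w=\sum_{i<j}x_i\sin t_i$ and $x=x_j$. The vector $u\cos t+w\sin t$ has the same distribution as $u$. Averaging over the $t_i$, with one more use of Minkowski's inequality, shows that the numbers $m_j=\mathbb E\|\sum_{i\le j}x_i\cos t_i\|$ satisfy $m_j^2\ge m_{j-1}^2+16\pi^{-4}\|x_j\|^2$. By the contraction principle, $m_N\le\mathbb E\|\sum\pm x_i\|$. ∎

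We use two known results.

(a) (Lindenstrauss and Pełczyński [12, Theorem 7.3].) A finite-dimensional space $X$ has $d_p(X)\le K$ if $\sum\|x_i\|^p\le K^p\sum\|y_j\|^p$ for all finite families satisfying

$$\sum_i|\xi(x_i)|^p\le\sum_j|\xi(y_j)|^p,\qquad\xi\in X^*. \tag{18}$$

(b) (Reis and Rothvoss [17] for $p=1$; Dai and Kosov [5] for $1<p<2$.) For every $d$-dimensional subspace $Y\subset\ell_p^M$ there are weights $\lambda_i\ge0$, at most $C_pd$ of them non-zero, such that

$$\tfrac12\|f\|_p^p\le\sum\lambda_i|f_i|^p\le\tfrac32\|f\|_p^p,\qquad f\in Y.$$

**Theorem 3.** *Let $1\le p<2$ and $3\le k\le n$. Every $n$-dimensional $k$-locally $L_p$ space $X$ satisfies $d_p(X)\le C_p\sqrt{n/k}$.*

*Proof.* Suppose that (18) holds. Apply (b) to the span of the sequences $(\xi(x_i))_i$, $\xi\in X^*$, and the sequence $(\|x_i\|)_i$. The non-zero vectors $\lambda_i^{1/p}x_i$ form a family $x_1',\dots,x_N'$ with $N\le C_pn$ and

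$$\sum\|x_i'\|^p\ge\frac12\sum\|x_i\|^p,\qquad\sum|\xi(x_i')|^p\le\frac32\sum|\xi(y_j)|^p.$$

Divide it into at most $k-2$ groups $I_l$, each of size at most $r=\lceil N/(k-2)\rceil\le C_pn/k$.

Since $L_p$ embeds isometrically in $L_1$, Lemma 4 applies to $X$. It provides signs such that $z_l=\sum_{i\in I_l}\pm x_i'$ satisfies

$$\|z_l\|^p\ge c\Big(\sum_{i\in I_l}\|x_i'\|^2\Big)^{p/2}\ge c\,r^{p/2-1}\sum_{i\in I_l}\|x_i'\|^p.$$

On the other hand, Hölder's inequality gives

$$\sum_l|\xi(z_l)|^p\le\frac32r^{p-1}\sum_j|\xi(y_j)|^p,\qquad\xi\in X^*.$$

Let $T$ be the contraction from Lemma 3 for the span of the $z_l$. Integrating the last inequality along $T$, we get

$$\frac c2\,r^{p/2-1}\sum\|x_i\|^p\le\sum\|z_l\|^p=\sum\|Tz_l\|^p\le\frac32r^{p-1}\sum\|y_j\|^p.$$

By (a), $d_p(X)\le C\sqrt r$. This proves the theorem and completes the proof of (1). ∎

## References

1. I. Aharoni, B. Maurey and B. S. Mityagin, *Uniform embeddings of metric spaces and of Banach spaces into Hilbert spaces*, Israel J. Math. 52 (1985).
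2. S. Arora, L. Lovász, I. Newman, Y. Rabani, Y. Rabinovich and S. Vempala, *Local versus global properties of metric spaces*, SIAM J. Comput. 41 (2012).
3. J. Bretagnolle, D. Dacunha-Castelle and J.-L. Krivine, *Lois stables et espaces $L^p$*, Ann. Inst. H. Poincaré Sect. B 2 (1966).
4. M. Charikar, K. Makarychev and Y. Makarychev, *Local global tradeoffs in metric embeddings*, SIAM J. Comput. 39 (2010).
5. F. Dai and E. Kosov, *Weighted empirical approximation of $L_p$ norms for $p\in(1,2)$*, arXiv:2612.02223.
6. W. J. Davis, D. J. H. Garling and N. Tomczak-Jaegermann, *The complex convexity of quasi-normed linear spaces*, J. Funct. Anal. 55 (1984).
7. P. Jordan and J. von Neumann, *On inner products in linear, metric spaces*, Ann. of Math. 36 (1935).
8. B. S. Kashin, *Diameters of some finite-dimensional sets and classes of smooth functions*, Izv. Akad. Nauk SSSR Ser. Mat. 41 (1977).
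9. A. Koldobsky, *Common subspaces of $L_p$-spaces*, Proc. Amer. Math. Soc. 122 (1994).
10. A. Koldobsky, *A Banach subspace of $L_{1/2}$ which does not embed in $L_1$ (isometric version)*, Proc. Amer. Math. Soc. 124 (1996).
11. M. Ledoux and M. Talagrand, *Probability in Banach Spaces*, Springer, 1991.
12. J. Lindenstrauss and A. Pełczyński, *Absolutely summing operators in $\mathcal L_p$-spaces and their applications*, Studia Math. 29 (1968).
13. J. Lindenstrauss and L. Tzafriri, *Classical Banach Spaces II*, Springer, 1979.
14. A. Neyman, *Representation of $L_p$-norms and isometric embedding in $L_p$-spaces*, Israel J. Math. 48 (1984).
15. E. M. Nikishin, *Resonance theorems and superlinear operators*, Uspekhi Mat. Nauk 25 (1970).
16. N. L. Randrianarivony, *Characterization of quasi-Banach spaces which coarsely embed into a Hilbert space*, Proc. Amer. Math. Soc. 134 (2006).
17. V. Reis and T. Rothvoss, *Linear-size $\ell_1$ sparsifiers*, arXiv:2606.28147.
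18. R. Schneider, *Zonoids whose polars are zonoids*, Proc. Amer. Math. Soc. 50 (1975).
19. S. J. Szarek, *On Kashin's almost Euclidean orthogonal decomposition of $\ell_n^1$*, Bull. Acad. Polon. Sci. 26 (1978).
20. W. Weil, *Zonoide und verwandte Klassen konvexer Körper*, Monatsh. Math. 94 (1982).
21. V. Yaskin, *On strict inclusions in hierarchies of convex bodies*, arXiv:0707.1471.
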